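# Existence and Uniqueness of Recursive Utility on General State Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Epstein–Zin utility recursion when consumption growth is driven by a Markov chain on an arbitrary Borel space. On a compact space a single test value is known to decide both existence and uniqueness. We give necessary and sufficient conditions that need no compactness of the space or of an operator, and no growth restriction on the solution. Our approach extends the decomposition into an unbounded part and a remainder that Bäuerle and Jaśkiewicz (2017) used for a risk sensitive dividend problem. We show that existence is governed by a test value computed along stopping times, and that the classical test can give the wrong answer. We then characterise uniqueness. For the standard preference parameters and an irreducible chain with a density, it is equivalent to global convergence of value iteration. Finally, we prove uniqueness in the untruncated long-run risk models of Bansal and Yaron and of Schorfheide, Song and Yaron, and discuss the influence of the risk parameter.

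## 1. Introduction

The recursive preferences of Kreps and Porteus (1978) and Epstein and Zin (1989) are a standard tool in asset pricing and macroeconomics. They define lifetime utility only implicitly. If consumption growth is driven by a Markov chain $(X_n)$, then utility is determined by the wealth–consumption ratio $w$, which has to solve
$$w(x)=1+\beta\Big(\mathbb E_x\big[(C_1/C_0)^{1-\gamma}\,w(X_1)^{\theta}\big]\Big)^{1/\theta},\qquad \theta=\frac{1-\gamma}{1-1/\psi}.\tag{1}$$
Here $\beta$ is the discount factor, $\gamma$ the risk aversion and $\psi$ the elasticity of intertemporal substitution. The usual calibrations have $\gamma>1$ and $\psi>1$, so that $\theta<0$. The basic question is when (1) has exactly one solution.

Sufficient conditions for bounded consumption growth were given by Epstein and Zin (1989) and Marinacci and Montrucchio (2010). Borovička and Stachurski (2020) solved the problem for regular chains on compact spaces. There, existence, uniqueness and global convergence of value iteration are all equivalent to
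$$\Lambda=\beta\lim_{n\to\infty}\big(\mathbb E\,(C_n/C_0)^{1-\gamma}\big)^{1/(n\theta)}<1.$$
However, the benchmark models of Bansal and Yaron (2004) and Schorfheide et al. (2018) have unbounded states, and in that setting the results are partial.

Hansen and Scheinkman (2012) construct solutions from a principal eigenfunction under integrability conditions. Borovička and Stachurski (2020) and O'Neil (2020) extend the test $\Lambda<1$ to $L_p$ spaces under compactness assumptions on a linear operator. Such assumptions cannot hold in the untruncated model of Schorfheide et al., where this operator maps constants to non-integrable functions. Christensen (2022) proves existence and uniqueness for $\psi=1$ under thin tails, and gives sufficient conditions for existence when $\psi\ne1$. Pohl et al. (2024) derive conditions for existence and for non-existence. Most recently, Montrucchio and Stanca (2026) obtain sufficient conditions for unbounded consumption, and note that their uniqueness conditions may fail where their existence conditions hold. We know of no necessary and sufficient conditions that are free of compactness assumptions.

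Our approach comes from the dividend problem of Bäuerle and Jaśkiewicz (2017). They write an unbounded value function as a known unbounded part plus a remainder. Monotonicity and translation invariance of the entropic certainty equivalent then make the recursion for the remainder a contraction. In logarithms, (1) is built from the same certainty equivalent, and we use its smallest solution as the unbounded part. The remainder then has a state dependent discount factor, which may be arbitrarily close to one. We prove that the product of these factors nevertheless vanishes almost surely under a changed measure. This takes the place of the contraction property.

For $\theta<0$, equation (1) resembles the recursions for capacities of trees and for survival probabilities of branching random walks, and we borrow ideas from both subjects. Our existence criterion is analogous to extremal length (Duffin, 1962) and to the branching number of Lyons (1990); see also Pemantle and Peres (2010). Lemma 3 is related to a result of Moyal (1962). The distinction between local and global survival, and the resulting multiplicity of fixed points, are studied by Bertacchi and Zucca (2014) and Braunsteins and Hautphenne (2019). Our proofs do not rely on these results.

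We make three contributions. First, we give a necessary and sufficient condition for existence and identify the critical discount factor (Theorem 2). For $\theta<0$ the horizons $n$ in $\Lambda$ must be replaced by stopping times. The inequality $\Lambda<1$ does not suffice even for bounded consumption growth and a geometrically ergodic chain.

Second, we characterise uniqueness among all finite measurable functions. For $\theta>0$ we describe all solutions (Theorem 3). For $\theta<0$ we give an exact criterion for irreducible chains with a density (Theorem 4). This criterion compares two value functions and is not a test on a single number. We also give two simple conditions on the model under which it reduces to such a test (Theorems 5 and 6).

Third, we settle the two benchmark models for $\theta<0$. The Bansal–Yaron model with stochastic volatility has exactly one solution if $\Lambda<1$ and none otherwise. The model of Schorfheide et al. has exactly one solution for every discount factor.

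Section 2 fixes the notation. Section 3 treats a finite horizon and Section 4 the existence problem. In Section 5 we derive the equation for the remainder, and in Sections 6 and 7 we use it to decide uniqueness. Section 8 contains the long-run risk models. The examples in Section 9 show what changes with the sign of $\theta$ and what fails without compactness.

## 2. The Model

Let $E$ be a standard Borel space. All functions on $E$ are assumed measurable. The state $X_n\in E$ and the consumption $C_n>0$ generate a filtration $(\mathcal F_n)$. Given $\mathcal F_n$, the law of $(X_{n+1},C_{n+1}/C_n)$ depends only on $X_n$. We write $P$ for the transition kernel of $(X_n)$ and $\mathbb E_x$ for the expectation given $X_0=x$ and $C_0=1$. The chain need not be stationary. Hence any positive consumption process can be written in this form, with its history as the state.

As in Borovička and Stachurski (2020), we assume $\gamma\ne1$ and $\psi\neq1$. Put $\alpha:=1-1/\psi$. Utility is defined by
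$$U_n^\alpha=(1-\beta)C_n^\alpha+\beta\big(\mathbb E[U_{n+1}^{1-\gamma}\mid\mathcal F_n]\big)^{1/\theta}.$$
The substitution $U_n^\alpha=(1-\beta)C_n^\alpha w(X_n)$ gives (1). Equation (1) makes sense for every $\beta>0$.

Let $\rho(Z)=\theta^{-1}\ln\mathbb Ee^{\theta Z}$ be the entropic certainty equivalent. For $Y>0$ we set
$$M(Y):=e^{\rho(\ln Y)}=(\mathbb E\,Y^\theta)^{1/\theta}\in[0,\infty].$$
We write $M_x$ if the expectation is $\mathbb E_x$, and $M_n$ if it is conditional on $\mathcal F_n$. We use three properties:

- (P1) monotonicity: $Y\le Y'$ implies $M(Y)\le M(Y')$;
- (P2) translation invariance of $\rho$: $M_n(cY)=cM_n(Y)$ for $\mathcal F_n$-measurable $c>0$;
- (P3) Jensen's inequality: $M(Y)\le(\mathbb EY^q)^{1/q}$ for $q:=\max\{1,\theta\}$.

Define
$$D_n:=\beta^n(C_n/C_0)^\alpha,\qquad Kf(x):=\mathbb E_x[D_1^\theta f(X_1)],$$
$$Tw(x):=1+M_x\big(D_1w(X_1)\big)=1+\big(Kw^\theta(x)\big)^{1/\theta}.$$
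Then $K^n1(x)=\mathbb E_xD_n^\theta$, and $T$ is monotone by (P1). We shall refer to the following assumptions.

- (A1) $K1(x)<\infty$ for every $x\in E$.
- (A2) The chain is irreducible: for some non-zero measure $\iota$, we have $\sum_{n\ge1}P^n(x,B)>0$ for all $x$ whenever $\iota(B)>0$.
- (A3) There is a $\sigma$-finite measure $\mu$ with $P(x,\cdot)\ll\mu$ for all $x$.

Assumption (A1) is in force everywhere. The other two are used only where stated.

A *solution* is a function $w:E\to(0,\infty)$ with $w=Tw$ at every point. No integrability or growth condition is imposed. By (A1), every solution satisfies $w>1$.

## 3. The Finite Time Horizon Problem

Fix a horizon $N$ and a terminal function $v:E\to[1,\infty)$. Put $Y_n:=D_n$ for $n<N$ and $Y_N:=D_Nv(X_N)$. A *weight* is a finite or infinite adapted sequence $a=(a_n)$ with $a_n>0$ and $\sum_na_n\le1$ almost surely. The first result replaces the $N$ nested certainty equivalents in $T^Nv$ by a single one.

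**Theorem 1.** *For every $x\in E$,*
$$T^Nv(x)=\inf_a\ \sup_{\tau\le N}\ M_x(Y_\tau/a_\tau),$$
*where $a=(a_0,\dots,a_N)$ ranges over weights and $\tau$ over stopping times.*

**Proof.** Let $W_n:=T^{N-n}v(X_n)$. The Markov property and (P2) give
$$D_nW_n=D_n+M_n(D_{n+1}W_{n+1}),\qquad n<N.\tag{2}$$
For a weight $a$ put $b_n:=1-\sum_{t<n}a_t$. Note that $b_n\ge a_n$ and that $b_{n+1}$ is $\mathcal F_n$-measurable. Define
$$S_N:=Y_N/a_N,\qquad S_n:=\max\{Y_n/a_n,\,M_n(S_{n+1})\}.$$
Let $\tau$ be the first $n$ with $S_n=Y_n/a_n$. The tower property, applied to $S_{n\wedge\tau}^\theta$, gives $S_0=M_x(Y_\tau/a_\tau)$.

We claim that $D_nW_n\le b_nS_n$. This is clear for $n=N$. If it holds for $n+1$, then by (2), (P1) and (P2),
$$D_nW_n\le a_nS_n+b_{n+1}M_n(S_{n+1})\le b_nS_n.$$
For $n=0$ we obtain $T^Nv(x)\le M_x(Y_\tau/a_\tau)$.

For the reverse inequality we may assume $T^Nv(x)<\infty$. Then $1<W_n<\infty$ a.s. for $n<N$. Choose
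$$b_n:=\prod_{t<n}(1-1/W_t),\qquad a_n:=b_n/W_n\ \ (n<N),\qquad a_N:=b_N.$$
This is a weight, and $Y_n/a_n=D_nW_n/b_n$ for all $n\le N$. By (2),
$$M_n\Big(\frac{D_{n+1}W_{n+1}}{b_{n+1}}\Big)=\frac{D_n(W_n-1)}{b_n(1-1/W_n)}=\frac{D_nW_n}{b_n}.\tag{3}$$
Hence $(Y_n/a_n)^\theta$ is a martingale, and $M_x(Y_\tau/a_\tau)=W_0$ for every $\tau\le N$. $\square$

## 4. The Infinite Time Horizon Model

Since $T1\ge1$, the sequence $T^n1$ is non-decreasing. Let $w_*:=\lim_nT^n1\in[1,\infty]$.

**Lemma 1.** *If $w>0$ and $w\ge Tw$, then $w\ge w_*$. A solution exists if and only if $w_*$ is finite everywhere, and then $w_*$ is the smallest solution.*

**Proof.** If $w\ge Tw$, then $w\ge1$ and so $w\ge T^nw\ge T^n1$. If $w_*$ is finite, we pass to the limit in $T^{n+1}1=T(T^n1)$. For $\theta>0$ we use monotone convergence. For $\theta<0$ we use (A1) and dominated convergence. $\square$

We introduce two test values:
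$$\Lambda(x):=\inf\Big\{\lambda>0:\ \sup_nM_x(\lambda^{-n}D_n)<\infty\Big\},$$
$$\Lambda_{\rm st}(x):=\inf\Big\{\lambda>0:\ \sup_\tau M_x(\lambda^{-\tau}D_\tau)<\infty\Big\}.$$
Here and below $\tau$ ranges over bounded stopping times. Both values are proportional to $\beta$. If all $M_x(D_n)$ are finite, then $\Lambda(x)=\limsup_nM_x(D_n)^{1/n}$, which is the classical test value.

**Theorem 2.**

*a) A solution exists if and only if for every $x$ there is an infinite weight $a$ with $\sup_\tau M_x(D_\tau/a_\tau)<\infty$. In this case*
$$w_*(x)=\min_a\ \sup_\tau\ M_x(D_\tau/a_\tau).$$

*b) If $\Lambda_{\rm st}(x)<1$ for all $x$, a solution exists. If $\Lambda_{\rm st}(x)>1$ for some $x$, there is none.*

*c) We have $\Lambda\le\Lambda_{\rm st}$, with equality if $\theta>0$.*

**Proof.** a) Theorem 1 with $v=1$ gives $w_*(x)\le\sup_\tau M_x(D_\tau/a_\tau)$ for every infinite weight. Conversely, let $w_*$ be finite. Put $W_n:=w_*(X_n)$, $b_n:=\prod_{t<n}(1-1/W_t)$ and $a_n:=b_n/W_n$. Then (2) and (3) hold for all $n$. Hence $M_x(D_\tau/a_\tau)=w_*(x)$ for every $\tau$.

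b) If $\Lambda_{\rm st}(x)<\lambda<1$, take $a_n=(1-\lambda)\lambda^n$. If a solution exists, then part a) and $a_\tau\le1$ give $M_x(D_\tau)\le w_*(x)$ for all $\tau$. Thus $\Lambda_{\rm st}(x)\le1$.

c) Constant times are stopping times, which gives the inequality. If $\theta>0$ and $\lambda>\Lambda(x)$, then
$$\mathbb E_x(\lambda^{-\tau}D_\tau)^\theta\le\sum_n\lambda^{-n\theta}\,\mathbb E_xD_n^\theta<\infty$$
uniformly in $\tau$. $\square$

**Remark 1.** The critical discount factor is the one at which $\sup_x\Lambda_{\rm st}(x)=1$. At this value both outcomes occur, and part a) decides. For deterministic consumption, with time as the state, $w_*(0)=\sum_nD_n$. The choices $D_n=(n+1)^{-2}$ and $D_n=(n+1)^{-1}$ both have $\Lambda_{\rm st}=1$, but only the first admits a solution.

## 5. Characterising the Smallest Solution and the Remainder

In this section $w_*$ is finite. We write $\ln w=\ln w_*+\ln r$ and call $r$ the remainder. Let $u:=1/w_*\in(0,1)$ and define a Markov kernel by
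$$Qf:=\frac{K(w_*^\theta f)}{Kw_*^\theta}.$$
Let $\mathbb Q_x$ be the law of the chain with kernel $Q$ started at $x$, and $\mathbb E^Q_x$ its expectation. This change of measure is of the kind used by Hansen and Scheinkman (2012), with $w_*^\theta$ in place of an eigenfunction. Since $Kw_*^\theta=(w_*-1)^\theta$, we have
$$\frac{T(w_*r)}{w_*}=u+(1-u)\,(Qr^\theta)^{1/\theta}.\tag{4}$$
Thus the remainder obeys a recursion with the same certainty equivalent, no consumption growth, and discount factor $1-u$. The next lemma shows that this discounting is always effective.

**Lemma 2.** *For every $x$, $\ \sum_nu(X_n)=\infty$ holds $\mathbb Q_x$-almost surely.*

**Proof.** Let $e(x):=\mathbb E_x^Q\prod_{n\ge0}(1-u(X_n))^q$. Then $0\le e<1$ and $e=(1-u)^qQe$. Put
$$r:=(1-e)^{1/q},\qquad t:=(1-u)(1-Qe)^{1/q}\le1-u.$$
By (P3), the right-hand side of (4) is at most $u+t$. Since $q\ge1$, the map $y\mapsto(u+y)^q-y^q$ is non-decreasing. Therefore
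$$(u+t)^q\le t^q+1-(1-u)^q=1-(1-u)^qQe=r^q.$$
Hence $T(w_*r)\le w_*r$, and Lemma 1 gives $r\ge1$. So $e=0$, and the infinite product vanishes almost surely. All its factors are positive, which implies the claim. $\square$

For $\theta<0$ a bounded remainder is necessarily trivial. It is even enough to bound it along a subsequence of each path.

**Lemma 3.** *Let $\theta<0$, let $w$ be a solution and $r:=w/w_*$. If $\liminf_nr(X_n)<\infty$ holds $\mathbb Q_x$-almost surely, then $w(x)=w_*(x)$.*

**Proof.** We have $r\ge1$ by Lemma 1. By (4),
$$(Qr^\theta)^{1/\theta}=\frac{r-u}{1-u}\ge r(1+d),\qquad\text{where } d:=u\,(1-1/r)\ge0.$$
Thus $Qr^\theta\le r^\theta(1+d)^\theta\le r^\theta$. It follows that
$$r(X_n)^\theta\qquad\text{and}\qquad Z_n:=r(X_n)^\theta\prod_{t<n}\big(1+d(X_t)\big)^{-\theta}$$
are non-negative $\mathbb Q_x$-supermartingales. Let $\zeta\in[0,1]$ be the limit of the first. By assumption $\zeta>0$ a.s.

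On $\{0<\zeta<1\}$ the sequence $1-1/r(X_n)$ has a positive limit, so $Z_n\to\infty$ by Lemma 2. This event is therefore null, and $\zeta=1$ a.s. Consequently $r(x)^\theta\ge\mathbb E^Q_x\zeta=1$, that is, $r(x)\le1$. $\square$

## 6. Uniqueness for $\theta>0$

Call $h:E\to[0,\infty)$ *harmonic* if $Kh=h$. In this section the harmonic functions serve as the unbounded parts of the solutions.

**Theorem 3.** *Let $\theta>0$ and suppose that a solution exists. Then*
$$w\mapsto h_w:=\lim_{n\to\infty}K^nw^\theta$$
*is a bijection from the solutions onto the harmonic functions, and $h_{w_*}=0$. In particular, the solution is unique if and only if $0$ is the only harmonic function.*

**Proof.** Every solution satisfies $Kw^\theta=(w-1)^\theta\le w^\theta$. Hence $h_w$ exists, and it is harmonic by dominated convergence. By the definition of $Q$ and Lemma 2,
$$K^nw_*^\theta(x)=w_*(x)^\theta\ \mathbb E_x^Q\prod_{t<n}(1-u(X_t))^\theta\to0.\tag{5}$$

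Put
$$y:=w^{\theta/q},\qquad Gy:=(Ky^q)^{1/q},\qquad \chi(t):=(1+t^{q/\theta})^{\theta/q}.$$
Then $w=Tw$ becomes $y=\chi(Gy)$. The map $G$ is monotone, and it is subadditive by Minkowski's inequality. Since $q/\theta\ge1$, the function $\chi$ is increasing and $1$-Lipschitz, and $\chi(t)>t$. Any two solutions therefore satisfy
$$|y_1-y_2|\le G^n|y_1-y_2|\qquad\text{for all }n.\tag{6}$$
For $y_*:=w_*^{\theta/q}$, relation (5) says that $G^ny_*\to0$.

Let $w$ be a solution. By (6), $y-y_*\le G^ny\to h_w^{1/q}$. Hence
$$0\le y-h_w^{1/q}\le y_*.$$
If two solutions have the same $h_w$, then $|y_1-y_2|\le y_*$, and (6) gives $y_1=y_2$.

Finally, let $h$ be harmonic and $H:=h^{1/q}$. Then $GH=H$, so that
$$\chi(GH)\ge H,\qquad \chi\big(G(H+y_*)\big)\le\chi(H+Gy_*)\le H+y_*.$$
The iterates of $y\mapsto\chi(Gy)$ started at $H$ therefore increase to a fixed point $y$ with $H\le y\le H+y_*$. Since $H\le G^ny\le H+G^ny_*$, the corresponding solution has $h_w=h$. $\square$

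**Remark 2.** The solutions other than $w_*$ are utility bubbles, in the sense that the discounted continuation value does not vanish. See Herdegen et al. (2023) for this notion in continuous time.

## 7. Uniqueness and Value Iteration for $\theta<0$

Throughout this section $\theta<0$. We work with $g=w^\theta$ and put
$$\varphi(t):=t\,(1+t^{-1/\theta})^{\theta},\qquad\varphi(\infty):=1,\qquad \Phi g:=\varphi(Kg).$$
Then $(Tw)^\theta=\Phi(w^\theta)$. Solutions correspond to the everywhere positive fixed points of $\Phi$. The largest fixed point is $g_*:=w_*^\theta=\lim_n\Phi^n1$.

The function $\varphi$ is increasing, $\varphi(t)\le\min\{t,1\}$, and $\varphi(t)/t$ decreases strictly from the value $1$ at zero. Hence $t-\varphi(t)$ is positive and increasing for $t>0$, and
$$\Phi(tg)\ge t\,\Phi g\qquad\text{for }t\in[0,1].\tag{7}$$

Define the kernel $Lf(x):=2^\theta\,\mathbb E_x[\min\{1,D_1^\theta\}f(X_1)]$. We have $L\le K$. Since $\varphi(t)\ge2^\theta t$ on $[0,1]$, we also have $\Phi g\ge Lg$ for $0\le g\le1$.

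The kernel $L$ has the same null sets as $P$, so under (A2) it is irreducible. Every irreducible kernel on a countably generated space has a minorisation (Nummelin, 1984, Theorem 2.1). That is, there are $m\ge1$, a probability measure $\nu$ and a function $s\ge0$ such that
$$L^mf\ge s\,\nu(f)\ \text{ for all }f\ge0,\qquad \bar s:=\sum_{n\ge0}2^{-n-1}L^ns>0\ \text{ on }E.\tag{8}$$
We fix any such triple. Clearly $s\le1$ and $\bar s\le1$. Every fixed point $g$ of $\Phi$ satisfies $g\ge L^{n+m}g\ge\nu(g)L^ns$ for all $n$, and so
$$g\ge\nu(g)\,\bar s.\tag{9}$$

The third test value is
$$\Lambda_{\rm loc}:=\Big(\sup_{n\ge0}\ (\nu K^ns)^{1/(n+m)}\Big)^{1/\theta}.$$
Thus $\Lambda_{\rm loc}<1$ if and only if $\nu K^ns>1$ for some $n$.

**Lemma 4.** *Assume (A2) and $\Lambda_{\rm loc}<1$. For every $g_0:E\to(0,1]$ there is a positive fixed point $g$ of $\Phi$ with $g\le\liminf_k\Phi^kg_0$. In particular, a solution exists. If it is unique, then $T^kw\to w_*$ pointwise for every $w:E\to(0,\infty)$.*

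**Proof.** Let $K_Nf(x):=\mathbb E_x[\min\{N,D_1^\theta\}f(X_1)]$. By monotone convergence there are $j\ge0$ and $N\ge1$ with $c:=\nu K_N^js>1$. For $n:=j+m$, (8) gives $K_N^ns\ge cs$.

Choose $t_0>0$ with $\varphi(t)\ge c^{-1/n}t$ on $[0,t_0]$, and let $0<\eta\le t_0N^{-n}$. Since $K_N^is\le N^i$, induction gives $\Phi^i(\eta s)\ge\eta c^{-i/n}K_N^is$ for $i\le n$. In particular,
$$\Phi^n(\eta s)\ge\eta s.\tag{10}$$

By (8), $\Phi^{m+i}g_0\ge\nu(\Phi^ig_0)\,s$, and $\nu(\Phi^ig_0)>0$. Decreasing $\eta$, we may assume that $\Phi^{m+i}g_0\ge\eta s$ for $0\le i<n$. By (10), this then holds for all $i\ge0$.

Let $g_1:=\liminf_k\Phi^kg_0\ge\eta s$. Fatou's lemma gives $g_1\ge\Phi g_1$. By (A1), the sequence $\Phi^kg_1$ decreases to a fixed point $g$, and $g\ge\eta s$ by (10). Then $g\ge\eta L^is$ for all $i$, so $g>0$.

For the last statement take $g_0=(Tw)^\theta$. Uniqueness forces $g=g_*$, and
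$$g_*\le\liminf_k\Phi^kg_0\le\limsup_k\Phi^kg_0\le\lim_k\Phi^k1=g_*.\qquad\square$$

**Lemma 5.** *Assume (A2), (A3) and $\Lambda_{\rm loc}\ge1$, and suppose that a solution exists. Then for every $c\in(0,\nu(g_*))$ there is a positive fixed point $g$ of $\Phi$ with $\nu(g)=c$.*

**Proof.** We have $\nu K^ns\le1$ for all $n$. Since $L\le K$, also $\nu K^n\bar s\le1$. Fix $j\ge1$ and put $A:=\{\bar s\ge1/j\}$. Then
$$\nu K^n1_A\le j\qquad\text{for all }n.\tag{11}$$

For $t\in(0,1]$, iterate the map $f\mapsto1_A\Phi f+1_{A^c}\,tg_*$, starting at $tg_*$. By (7), the iterates increase to a function $f_t\le g_*$ with $f_t=\Phi f_t$ on $A$ and $f_t=tg_*$ on $A^c$. By (7) and induction,
$$(t/t')f_{t'}\le f_t\le f_{t'}\qquad\text{for }t\le t'.$$
Hence $t\mapsto\nu(f_t)$ is continuous on $(0,1]$, and $f_1=g_*$. The limit $f_0:=\lim_{t\downarrow0}f_t$ satisfies $f_0=1_A\Phi f_0\le Kf_0$.

We claim that $\nu(f_0)=0$. Suppose that $d:=\nu(f_0)>0$. The numbers $c_n:=\nu K^nf_0$ are non-decreasing and lie in $[d,j]$. Let $t_0:=d/(2j)$ and $B:=\{f_0\ge t_0\}\subset A$. Since $f_0\le1_B+t_01_A$, inequality (11) gives $\nu K^n1_B\ge d/2$. On $B$ we have $Kf_0\ge t_0$, and so
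$$Kf_0-f_0=Kf_0-\varphi(Kf_0)\ge t_0-\varphi(t_0)>0.$$
Therefore $c_{n+1}-c_n\ge(t_0-\varphi(t_0))\,d/2$ for all $n$. This contradicts $c_n\le j$.

By the intermediate value theorem, for each $j$ there is $g_j:E\to[0,1]$ with $\nu(g_j)=c$ and $g_j=\Phi g_j$ on $\{\bar s\ge1/j\}$. Since $L^1(\mu)$ is separable, a subsequence converges weak* in $L^\infty(\mu)$. By (A1) and (A3), each $K(x,\cdot)$ has a density in $L^1(\mu)$. So $Kg_j(x)$ converges along the subsequence for every $x$.

For large $j$ we have $g_j(x)=\varphi(Kg_j(x))$. Hence the subsequence converges pointwise to some $g$. Dominated convergence gives $g=\Phi g$ and $\nu(g)=c$, and $g>0$ by (9). $\square$

We can now characterise uniqueness. It suffices to examine the single terminal function $\bar v:=\bar s^{1/\theta}$, and only up to a constant factor.

**Theorem 4.** *Let $\theta<0$ and assume (A2) and (A3). The following statements are equivalent.*

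*a) There is exactly one solution.*

*b) $w_*$ is finite and $T^nw\to w_*$ pointwise for every $w:E\to(0,\infty)$.*

*c) $w_*$ is finite and $\inf_nT^n\bar v\le Cw_*$ for some constant $C$.*

*These statements imply $\Lambda_{\rm loc}<1$. If $\Lambda_{\rm loc}\ge1$, there is either no solution or a continuum of solutions.*

**Proof.** The last sentence is Lemma 5. Thus a) implies $\Lambda_{\rm loc}<1$, and then b) by Lemma 4. Statement b) implies c) with $C=1$.

Assume c), let $w$ be a solution and put $g=w^\theta$. By (9) and (7), $g=\Phi^ng\ge\nu(g)\,\Phi^n\bar s$ for all $n$. Hence
$$w\le\nu(g)^{1/\theta}\inf_nT^n\bar v\le\nu(g)^{1/\theta}\,Cw_*.$$
The remainder is bounded, and Lemma 3 gives $w=w_*$. $\square$

**Remark 3.** Theorems 1 and 2 express both sides of the inequality in c) through moments of stopped consumption. The number $\Lambda_{\rm loc}^{-\theta}$ is the convergence parameter of $K$ (Nummelin, 1984, Section 3.2). So $\Lambda_{\rm loc}$ does not depend on the triple in (8) and is proportional to $\beta$. Varying $\beta$ in Lemma 4 and Theorem 2 gives
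$$\Lambda(x)\le\Lambda_{\rm st}(x)\le\Lambda_{\rm loc}.$$

Under a drift condition the classical test keeps its full force. We use the following one.

- (A4) There are $V:E\to[1,\infty)$, constants $\delta\in(0,1)$ and $b<\infty$, and a set $A$ with $\inf_A\bar s>0$, such that $KV\le\delta V+b1_A$.

**Theorem 5.** *Let $\theta<0$ and assume (A2) and (A4). A solution exists if and only if $\Lambda(x)<1$ for all $x$. In this case it is unique, and $T^nw\to w_*$ for every $w:E\to(0,\infty)$.*

**Proof.** Note that $\nu(V)<\infty$, because $s\,\nu(V)\le K^mV\le(\delta+b)^mV$.

Let $\Lambda(x)<1$ for all $x$. Then $K^n1\to\infty$ pointwise, and $\nu K^nV\to\infty$ by Fatou's lemma. If $\Lambda_{\rm loc}\ge1$, then $\nu K^n1_A$ is bounded as in (11), and (A4) makes $\nu K^nV$ bounded. Hence $\Lambda_{\rm loc}<1$, and a solution exists by Lemma 4.

Conversely, let $g$ be a positive fixed point of $\Phi$. By (9), $\inf_Ag>0$. Since $Kg-g=Kg-\varphi(Kg)$, there is $c>0$ with $Kg\ge g+c1_A$. Choose $\eta>0$ so small that $\eta b\le c$ and that $f:=g-\eta V$ satisfies $\nu(f)>0$. Since $f\le1\le V$,
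$$Kf\ge f+\eta(1-\delta)V\ge\lambda f,\qquad\text{where }\lambda:=1+\eta(1-\delta)>1.$$
Hence $\nu K^n1\ge\lambda^n\nu(f)$. For any $x$ choose $i$ with $L^is(x)>0$. By (8),
$$K^{i+m+n}1(x)\ge L^is(x)\,\lambda^n\nu(f).$$
Thus $\Lambda(x)\le\lambda^{1/\theta}<1$.

It remains to prove uniqueness. Outside $A$,
$$Q(V/g_*)=\frac{KV}{Kg_*}\le\delta\,\frac V{g_*}.$$
Since $V/g_*\ge1$, the $\mathbb Q_x$-probability that $X_0,\dots,X_{n-1}$ avoid $A$ is at most $\delta^nV(x)/g_*(x)$. So the chain reaches $A$ from every state, and therefore visits it infinitely often. By (9), every solution $w$ is bounded on $A$, and hence so is $w/w_*$. Lemma 3 gives $w=w_*$. Convergence follows from Lemma 4. $\square$

For reversible models no drift condition is needed. The argument is the symmetry trick of Brezis and Oswald (1986).

**Theorem 6.** *Let $\theta<0$ and assume (A2). Suppose that (A3) holds with a measure $\mu$ for which $\mu(dx)K(x,dy)$ is finite and symmetric. Then there is exactly one solution if $\Lambda_{\rm loc}<1$, and none otherwise.*

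**Proof.** Let $g\le g_*$ be a positive fixed point of $\Phi$. By symmetry,
$$\int g\,g_*\Big(\frac{Kg_*}{\varphi(Kg_*)}-\frac{Kg}{\varphi(Kg)}\Big)d\mu=\int(g\,Kg_*-g_*Kg)\,d\mu=0.$$
Since $t/\varphi(t)$ is strictly increasing, $g=g_*$ holds $\mu$-a.e. By (A3), $g=\Phi g=\Phi g_*=g_*$ everywhere. So there is at most one solution, and Lemmas 4 and 5 finish the proof. $\square$

**Remark 4.** Suppose that $P$ is reversible with stationary law $\pi$ and $P(x,\cdot)\ll\pi$. Suppose also that consumption growth and the next state are independent given the current state. Then $Kf=K1\cdot Pf$, and Theorem 6 applies with $d\mu=d\pi/K1$. No moment condition beyond (A1) is required.

## 8. Long-Run Risk Models: Case Study

Below, $\xi_0,\dots,\xi_3$ are independent standard normal variables, drawn afresh in each period, and a prime denotes the next period. All coefficients $\kappa$ lie in $(0,1)$ and all coefficients $\sigma$ are positive. In both models $Kf=k\,Pf$ with a positive continuous function $k$, so (A1) holds.

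The model of Bansal and Yaron (2004) has the state $(z,y)\in\mathbb R\times[y_0,\infty)$, where $y_0\ge0$ is a floor for the variance:
$$\ln(C'/C)=\bar c+z+\sqrt y\,\xi_0,\qquad z'=\kappa_zz+\sigma_z\sqrt y\,\xi_1,\qquad y'=\max\{y_0,\ \kappa_yy+d+\sigma_y\xi_2\}.$$

**Theorem 7.** *Let $\theta<0$. In the Bansal–Yaron model $\Lambda(x)=\Lambda$ does not depend on $x$. If $\Lambda\ge1$, there is no solution. If $\Lambda<1$, there is exactly one, and value iteration converges to it from every initial function.*

**Proof.** Here $k=\beta^\theta\exp\big((1-\gamma)(\bar c+z)+(1-\gamma)^2y/2\big)$. Let $I:=[y_0+1,y_0+2]$ and let $\nu$ be uniform on $[0,1]\times I$. From a compact set, the chain moves into some $[-R,R]\times I$ with probability bounded below. From there it has a density bounded below on $[0,1]\times I$. Hence (A2) holds, and (8) holds with $m=2$ and a function $s$ that is bounded away from zero on compact sets.

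Let $V:=\exp(a_1|z|+a_2y)$ with $a_1,a_2>0$. Using $y'\le y_0+\kappa_yy+|d+\sigma_y\xi_2|$, we get for some constant $C$
$$\frac{KV}V\le C\exp\Big(-\big(a_1(1-\kappa_z)-|1-\gamma|\big)|z|-\Big(a_2(1-\kappa_y)-\frac{a_1^2\sigma_z^2+(1-\gamma)^2}2\Big)y\Big).$$
Choose first $a_1$ and then $a_2$ so large that both brackets are positive. Then (A4) holds with a compact set $A$.

Given the variances $(y_t)$, the variable $\ln(C_n/C_0)$ is normal. Its mean is $n\bar c+z(1-\kappa_z^n)/(1-\kappa_z)$. Its variance is $\sum_{t<n}c_{n,t}\,y_t$ with uniformly bounded deterministic coefficients $c_{n,t}$. Two variance paths driven by the same shocks satisfy $|y_t-\tilde y_t|\le\kappa_y^t|y-\tilde y|$. Hence $K^n1(x)/K^n1(\tilde x)$ is bounded in $n$ for all $x,\tilde x$, and $\Lambda$ is constant. Now apply Theorem 5. $\square$

We take the model of Schorfheide et al. (2018) without shocks to time preference, as in Borovička and Stachurski (2020). The state is $x=(z,h,l)\in\mathbb R^3$, and
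$$\ln(C'/C)=\bar c+z+\sigma_ce^{h}\xi_0,\qquad z'=\kappa_zz+\sigma_ze^{l}\xi_1,$$
$$h'=\kappa_hh+\sigma_h\xi_2,\qquad l'=\kappa_ll+\sigma_l\xi_3.$$
Here
$$k(x)=\exp\big(c_0-(\gamma-1)z+c_1e^{2h}\big)\qquad\text{with }c_1>0.$$
So $K^21=\infty$ everywhere, and (A4) cannot hold. We apply Lemma 3 directly.

**Theorem 8.** *In the model of Schorfheide, Song and Yaron there is no solution if $\theta>0$. If $\theta<0$, there is exactly one solution for every $\beta>0$, and value iteration converges to it from every initial function.*

**Proof.** For $\theta>0$ we have $w_*^\theta\ge K^21=\infty$. Let $\theta<0$. Replacing $z$ by $-z$ if necessary, we may assume that $k=\exp(c_0-c_2z+c_1e^{2h})$ with $c_2>0$. The kernel $P$ has a positive continuous density. Hence (A2) and (A3) hold, and every positive fixed point of $\Phi$ is bounded away from zero on compact sets. Fix $\varepsilon_0\in(0,1)$ with $\varphi(2t)\ge t$ on $[0,\varepsilon_0]$.

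*Step 1: existence.* For $H\ge1$ put
$$h_0(z):=H+\ln(1+z^+),\qquad B:=\{h\ge h_0(z)\}.$$
For $x\in B$, let $R(x,\cdot)$ be the law of $x'$ conditioned on the event
$$\{-1\le\xi_1\le0,\quad h_0(z)\le h'\le h_0(z)+1\}.$$
On this event $(z')^+\le\kappa_zz^+$, so $R$ is a Markov kernel on $B$. Since $1\le h_0(z)\le h$, the event has probability at least $e^{-Ch^2}$, with $C$ independent of $x$ and $H$. On $B$ we have $z\le e^h$. Choose $H$ so large that
$$c_0-c_2e^h+c_1e^{2h}-Ch^2\ge\ln2\qquad\text{for all }h\ge H.$$
Then $K(x,\cdot)\ge2R(x,\cdot)$ for $x\in B$. Hence $\Phi(\varepsilon_01_B)\ge\varepsilon_01_B$, and so $g_*\ge\varepsilon_01_B$. Since $P(x,B)>0$ for all $x$, the function $g_*=\Phi g_*$ is positive.

From now on, $g$ is any positive fixed point of $\Phi$, and constants may depend on $g$.

*Step 2: $\inf_Bg>0$.* Put $\tilde g:=\min\{g,\varepsilon_0\}$. On $B$ we have $g\ge\varphi(2R\tilde g)\ge R\tilde g$. Thus $\tilde g\ge R^n\tilde g$ on $B$ for all $n$.

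Under $R$, the component $l_n$ is the original Gaussian autoregression. Moreover,
$$|z_{n+1}|\le\kappa_z|z_n|+\sigma_ze^{l_n},\qquad H\le h_{n+1}\le H+1+\ln(1+\kappa_z^nz_0^+).$$
So $\limsup_n\mathbb E(|z_n|+|h_n|+|l_n|)$ under $R$ is bounded by a constant that does not depend on the starting point. Hence there is a compact set $F$ such that, for each $x\in B$, we have $R^n(x,F)\ge1/2$ for large $n$. This gives $g\ge\frac12\inf_F\tilde g>0$ on $B$.

*Step 3: a lower bound for $g/g_*$.* Let
$$W(x):=z^++(h^-)^2,\qquad A_N:=\{W\le N(1+e^l)\}.$$
We show that $\inf_{A_N}Pg>0$ for every $N\ge1$.

If $\xi_1\le0$ and $\sigma_h\xi_2\ge h_0(z)+h^-$, then $x'\in B$. By Step 2 there is $\varepsilon>0$ such that for all $x$
$$Pg(x)\ge\varepsilon\,\mathbb P\big(\sigma_h\xi_2\ge h_0(z)+h^-\big).\tag{12}$$
On $A_N\cap\{l<0\}$ we have $W\le2N$, so (12) gives the bound there.

For $z\le0$, (12) gives $Pg\ge\exp(-C_1(1+(h^-)^2))$ for some $C_1$. Hence, for $C_2$ large, $k\,Pg\ge1$ on the set
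$$B':=\{z\le-C_2(1+(h^-)^2)\}.$$
Thus $g\ge\varphi(1)$ on $B'$. Now let $x\in A_N$ with $l\ge0$, so that $W\le2Ne^l$. If
$$\xi_2\ge0\qquad\text{and}\qquad\sigma_z\xi_1\le-2N-C_2(1+2N),$$
then $(h')^-\le h^-$ and $x'\in B'$. The probability of this event is positive and independent of $x$. This proves the bound on all of $A_N$.

Since $Pg_*\le1$ and $\varphi(kt)\ge t\varphi(k)$ for $t\le1$, we have
$$\frac g{g_*}\ge\frac{\varphi(k\,Pg)}{\varphi(k)}\ge Pg.$$
So the remainder $(g/g_*)^{1/\theta}$ is bounded on each $A_N$.

*Step 4: the $Q$-chain returns to $A_N$.* The map $\Phi$ preserves the class of functions that are non-increasing in $z$ and non-decreasing in $h$. Hence $g_*$ belongs to this class. We have
$$Q(x,dx')=\frac{g_*(x')\,P(x,dx')}{Pg_*(x)},$$
and $P(x,\cdot)$ is a product measure. Apply Chebyshev's inequality for oppositely monotone functions in the variable $z'$ to $(z')^+$, and in the variable $h'$ to $((h')^-)^2$. This gives
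$$QW\le PW\le\kappa_zz^++\sigma_ze^l+\kappa_h^2(h^-)^2+\sigma_h^2.$$
Outside $A_N$ we therefore have $W\ge1$ and $QW\le\delta W$, where
$$\delta:=\max\{\kappa_z,\kappa_h^2\}+\frac{\sigma_z+\sigma_h^2}N.$$
For large $N$ we have $\delta<1$, and the $\mathbb Q_x$-probability that $X_0,\dots,X_n$ avoid $A_N$ is at most $\delta^nW(x)$. So $A_N$ is visited infinitely often almost surely.

Step 3 and Lemma 3 now give $g=g_*$. Convergence follows from Theorem 4. $\square$

**Remark 5.** Existence and non-existence in models of this kind are the subject of Pohl et al. (2024). The main new assertions of Theorems 7 and 8 are uniqueness among all finite functions and global convergence.

## 9. Influence of the Risk Parameter and of the State Space

On a compact space the same test governs both signs of $\theta$. Our first example shows that this changes already in the simplest Gaussian model.

**Example 1.** Let $\ln(C'/C)=\bar c+z+\sigma_c\xi_0$ and $z'=\kappa z+\sigma_z\xi_1$, with $\kappa\in(0,1)$. For $e_a(z):=e^{az}$ we have $Ke_a=c(a)\,e_{1-\gamma+\kappa a}$, where
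$$c(a):=\beta^\theta\exp\Big((1-\gamma)\bar c+\frac{(1-\gamma)^2\sigma_c^2+a^2\sigma_z^2}2\Big).$$
Hence $\Lambda=c(\bar a)^{1/\theta}$ with $\bar a:=(1-\gamma)/(1-\kappa)$. Suppose that $\Lambda<1$.

If $\theta<0$, Theorem 5 applies with $V=e^{a_1|z|}$ and $a_1$ large. The solution is unique.

If $\theta>0$, a solution exists by Theorem 2. For $j\in\mathbb Z$ put $a_j:=\bar a+\kappa^j$, and define $p_j$ by $p_0=1$ and $p_{j+1}=c(a_j)p_j$. Let
$$h:=\sum_{j\in\mathbb Z}p_j\,e_{a_j}.$$
The series converges at $+\infty$ because $c(\bar a)<1$. It converges at $-\infty$ because there $p_j\le Ce^{-a_j^2\sigma_z^2/2}$. By construction $Kh=h$. By Theorem 3, the multiples of $h$ give a continuum of solutions. They resemble the intrinsic bubbles of Froot and Obstfeld (1991).

In the remaining examples $\theta<0$, the chain is countable and geometrically ergodic, and consumption growth takes finitely many values. We specify it through $D_1^\theta=\beta^\theta(C_1/C_0)^{1-\gamma}$.

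**Example 2.** Here $\Lambda<1$, but there is no solution. The states are $0$ and the pairs $(n,i)$ with $n\ge1$ and $1\le i\le2n$. From $0$ the chain moves to $(n,1)$ with probability $2^{-n}$. It then runs through $(n,2),\dots,(n,2n)$ and returns to $0$. Let $D_1^\theta$ equal $1$ in state $0$, equal $4$ in the states with $i\le n$, and equal $1/4$ in those with $i>n$. For $\gamma>1$ this is a recession of random length followed by an equally long recovery.

Since $K^{n+1}1(0)\ge2^{-n}4^n$, we have $\Lambda(x)\le2^{1/\theta}<1$ for all $x$. A positive fixed point $g$ of $\Phi$ would satisfy $g<Kg$. Along each cycle this gives $g(n,1)<4^n4^{-n}g(0)$, and therefore
$$g(0)<\sum_n2^{-n}g(n,1)<g(0),$$
which is impossible. So the stopping times in Theorem 2 cannot be replaced by deterministic horizons.

**Example 3.** Here all three test values are below one, but the solution is not unique. On $E=\{0,1,2,\dots\}$, let the chain move to $x+1$ with probability $1/3$ and to $(x-1)^+$ with probability $2/3$. Choose $D_1^\theta$ as a function of the step so that
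$$K(x,x+1)=2,\qquad K(x,x-1)=\tfrac18\ \ (x\ge1),\qquad K(0,0)=2.$$
Since $K^n(0,0)\ge2^n$, we have $\Lambda_{\rm loc}<1$. Since $K1\ge2$, a small positive constant $\varepsilon$ satisfies $\Phi\varepsilon\ge\varepsilon$. Hence $w_*$ is bounded.

The function $g_0(x)=4^{-x}$ satisfies $Kg_0(x)=g_0(x)$ for $x\ge1$, and $g_0(0)=1$. Thus $\Phi g_0\le g_0$. Lemma 4 yields a positive fixed point $g\le g_0$, that is, a second solution with $w(x)\ge4^{x/|\theta|}$.

If instead $K(0,0)=1/2$, then $Kg_0=g_0$ everywhere. So $K^n(0,0)\le1$ and $\Lambda_{\rm loc}\ge1$, while $w_*$ is still bounded. The case of a continuum of solutions in Theorem 4 therefore does occur.
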